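\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\title[Existence for a Mean Field Game with velocity interactions]{A short existence proof\\ for a Mean Field Game\\ with velocity interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\pical}{\mathcal P}
\newcommand{\J}{\mathcal J}
\newcommand{\Qm}{\mathcal Q_{m_0}}
\newcommand{\ve}{\varepsilon}
\newcommand{\spt}{\mathrm{spt}}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}


\begin{abstract}
We give a short proof of the theorem of Santambrogio and Shim on the existence of Lagrangian equilibria for a mean field game with Cucker-Smale costs. The compactness argument that produces a minimizer of the energy also allows us to test it against measures whose initial distribution is only approximately correct. Atomic competitors then suffice, and no measurable selection theorem is needed.
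\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof that equilibria exist in the Mean Field Game (MFG for short) of Santambrogio and Shim \cite{SS}. Their model carries the alignment mechanism of Cucker and Smale \cite{CS} over to the rational agents of MFG theory \cite{LL,HMC}.

In the Cucker-Smale dynamics, velocities align because an equation tells them to. In the game they align because disagreement is expensive. The population is a probability measure $Q$ on curves with a prescribed initial distribution $m_0$, and an agent following the curve $\gamma$ pays
\[
\int_0^T\left(\frac\delta2|\gamma'|^2+\frac\lambda2\int\eta(\gamma-\omega)|\gamma'-\omega'|^2dQ(\omega)\right)dt+\Psi(\gamma(T)).
\]
At equilibrium, no curve in the support of $Q$ can be improved without changing its starting point. Equilibria of this Lagrangian kind are often found by a fixed point theorem, as in \cite{CC}. In \cite{SS} they are found, for even $\eta$, as minimizers of a quadratic energy $\J$.

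The delicate point is to pass from the minimality of $\J$, which concerns the whole population, to the optimality of individual curves. If many agents could do better, one would like to give each of them a better curve. To preserve $m_0$, this curve has to be chosen at every starting point, in a measurable way. The proof in \cite{SS} therefore derives a variational inequality, establishes the measurability of a family of multifunctions, and applies the Kuratowski-Ryll-Nardzewski selection theorem.

Our observation is that competitors need not preserve $m_0$. The direct method works equally well for sequences whose initial distributions merely converge to $m_0$, so such sequences cannot beat the minimum in the limit. We may thus cut the domain into small cells and let all the deviating agents of a cell follow one curve, which is almost the cheapest among those starting anywhere in the cell. A single expansion of $\J$ then shows that almost every agent is optimal. The argument needs neither the existence of best responses nor the measurability of the value function, and it never builds a competitor with initial distribution $m_0$. Beyond elementary analysis, it uses only the theorems of Prokhorov and Skorokhod on weak convergence.

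Let us say what comes from earlier work. The energy (up to a normalization), its coercivity, the use of convex perturbations, and the final passage from almost every curve to the whole support are taken from \cite{SS}, although we prove all that we use. The closest later work is by Mazanti, Pfeiffer and Sadeghi Arjmand \cite{MPS}. They treat pairwise interactions on Polish spaces, for individual costs with compact sublevel sets. They obtain existence by identifying equilibria with the critical points of the energy under the exact marginal constraint, and they compare two notions of equilibrium. A characterization of the same type, extending the variational principle of Blanchet and Carlier \cite{BC}, is given by Machado, Mazanti and Pfeiffer \cite{MMP}. These authors also prove the $\Gamma$-convergence of $N$-player energies, and our Lemma \ref{compact} is a lower bound of that familiar kind. For a related convex problem, Liu and Pfeiffer \cite{LP} point out that the optimality condition is elementary when the marginal has finite support, and they use a measurable selection in general. Finally, piecewise constant choices are the usual first step in proofs of selection theorems. What we add is that here these choices need not converge, so that the elementary atomic computation already settles the general case.

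The note is organized as follows: Section 2 describes the game and the assumptions; Section 3 contains the whole proof and ends with the existence theorem; Section 4 shows that two conditions, which are used in the proofs of \cite{SS} without being listed among the standing assumptions, cannot be dropped.

\section{The model: a game with Cucker-Smale costs}

The following data are fixed, and we refer to this list as the standing assumptions.
\begin{itemize}
\item The domain $\Omega$ is a closed subset of $\R^d$ (for instance $\R^d$ itself or any compact set) or the $d$-dimensional torus, and $m_0\in\pical(\Omega)$.
\item The numbers $T,\delta,\lambda$ are positive.
\item The final cost $\Psi:\Omega\to\R$ is continuous, and is bounded or Lipschitz.
\item The kernel $\eta:\R^d\to[0,\infty)$ is continuous, bounded and even (and periodic, when $\Omega$ is the torus).
\end{itemize}
Let $\Gamma$ be the Polish space of continuous curves $[0,T]\to\Omega$ with the uniform distance, and let $H^1\subset\Gamma$ consist of the absolutely continuous curves with derivative in $L^2$. We write $e_0(\gamma)=\gamma(0)$ and $\Qm=\{Q\in\pical(\Gamma):e_{0\#}Q=m_0\}$. For $\gamma,\omega\in H^1$ set
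\[
K(\gamma)=\frac12\int_0^T|\gamma'|^2dt,\qquad V(\gamma,\omega)=\frac12\int_0^T\eta(\gamma-\omega)|\gamma'-\omega'|^2dt,
\]
and let these quantities be $+\infty$ if an argument lies outside $H^1$. The cost of a curve $\gamma$ facing the population $Q$ is
\[
F(\gamma,Q)=\delta K(\gamma)+\Psi(\gamma(T))+\lambda\int_\Gamma V(\gamma,\omega)\,dQ(\omega).
\]

\begin{definition}
A curve $\gamma$ is optimal for $Q$ if $F(\gamma,Q)\le F(\omega,Q)$ for all $\omega\in\Gamma$ with $\omega(0)=\gamma(0)$. A measure $Q\in\Qm$ is an equilibrium if $\int F(\gamma,Q)\,dQ(\gamma)<\infty$ and every $\gamma\in\spt(Q)$ is optimal for $Q$.
\end{definition}

Two further conditions will enter at the very end.
\begin{description}
\item[(H$\Omega$)] If $x_n\to x$ in $\Omega$, then for large $n$ the point $x_n$ can be joined to $x$ by a curve in $\Omega$ of length $\ell_n$, with $\ell_n\to0$.
\item[(H$m_0$)] $\int\Psi^+dm_0<\infty$.
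\end{description}
The first holds in $\R^d$, in the torus, and in closures of smooth (or Lipschitz) bounded domains. The second is automatic if $\Psi$ is bounded or $\Omega$ is compact. Both are used in \cite{SS}, in the proofs of Lemma 3.4 and Theorem 3.1 respectively.

We normalize the individual cost so that it is nonnegative. There is a constant $C\ge0$ such that
\begin{equation}\label{k}
k(\gamma):=\delta K(\gamma)+\Psi(\gamma(T))-\Psi(\gamma(0))+C\ \ge\ \frac\delta2K(\gamma)\qquad\text{for all }\gamma\in\Gamma.
\end{equation}
Indeed, if $\Psi$ is bounded we take $C=2\sup|\Psi|$. If it is Lipschitz we take $C=T\Lip(\Psi)^2/\delta$ and integrate the inequality $\Lip(\Psi)|\gamma'|\le\frac\delta4|\gamma'|^2+\Lip(\Psi)^2/\delta$.

Weak convergence of measures, written $\rightharpoonup$, is tested against bounded continuous functions. We recall two classical facts about probability measures on a Polish space \cite[Theorems 5.1, 5.2 and 6.7]{B}. By Prokhorov's theorem, a tight sequence has a weakly convergent subsequence, and a weakly convergent sequence is tight. By Skorokhod's theorem, if $P_n\rightharpoonup P$, there are random variables $X_n,X$ on one probability space, with laws $P_n,P$, such that $X_n\to X$ almost surely.

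\section{Variational proof of existence}

Define
\[
J(\gamma,\omega)=k(\gamma)+k(\omega)+\lambda V(\gamma,\omega),\qquad \J(P)=\iint J(\gamma,\omega)\,dP(\gamma)\,dP(\omega).
\]
The kernel $J$ is symmetric because $\eta$ is even. From $V(\gamma,\omega)\le2(\sup\eta)(K(\gamma)+K(\omega))$ and \eqref{k} we get, with $A=1+4\lambda(\sup\eta)/\delta$,
\begin{equation}\label{bounds}
0\le k(\gamma)+k(\omega)\le J(\gamma,\omega)\le A\big(k(\gamma)+k(\omega)\big).
\end{equation}

\begin{lemma}\label{kernel}
The kernel $J$ is lower semicontinuous on $\Gamma\times\Gamma$. It is continuous on $H^1\times H^1$ for strong convergence, that is, uniform convergence of the curves together with $L^2$ convergence of their derivatives.
\end{lemma}

\begin{proof}
For both claims it suffices to consider $(\gamma_n,\omega_n)\to(\gamma,\omega)$ uniformly with $J(\gamma_n,\omega_n)$ bounded. By \eqref{k} and \eqref{bounds} the derivatives are bounded in $L^2$, so $\gamma,\omega\in H^1$. Since $\sqrt{\eta(\gamma_n-\omega_n)}$ converges uniformly, the three sequences
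\[
\gamma_n',\qquad\omega_n',\qquad\sqrt{\eta(\gamma_n-\omega_n)}\,(\gamma_n'-\omega_n')
\]
converge weakly in $L^2$ to the same expressions in $(\gamma,\omega)$. They converge strongly if the first two do. Up to terms that are continuous on $\Gamma\times\Gamma$, $J$ is a positive combination of their squared norms, and both claims follow.
\end{proof}

The next lemma is the direct method, with the initial distribution allowed to move.

\begin{lemma}\label{compact}
The energy $\J$ has a minimizer in $\Qm$, and the minimum is finite. Every minimizer $Q$ satisfies
\begin{equation}\label{robust}
\J(Q)\le\liminf_{n\to\infty}\J(P_n)\qquad\text{whenever }P_n\in\pical(\Gamma)\text{ and }e_{0\#}P_n\rightharpoonup m_0.
\end{equation}
\end{lemma}

\begin{proof}
Let $e_{0\#}P_n\rightharpoonup m_0$ and $\liminf_n\J(P_n)<\infty$. We claim that some $P\in\Qm$ satisfies $\J(P)\le\liminf_n\J(P_n)$.

Pass to a subsequence along which $\J(P_n)$ is bounded and tends to the lower limit. By \eqref{k} and \eqref{bounds}, $\int K\,dP_n\le M$ for some $M>0$. Given $\ve>0$, choose a compact set $S\subset\Omega$ with $e_{0\#}P_n(S)\ge1-\ve$ for all $n$. The set $\{\gamma:\gamma(0)\in S,\ K(\gamma)\le M/\ve\}$ is relatively compact by the Ascoli-Arzel\`a theorem, and has $P_n$-measure at least $1-2\ve$. Hence a further subsequence converges weakly to some $P$, and $P\in\Qm$ because $e_0$ is continuous. Take $X_n\to X$ on a probability space $(\Theta,\mathbb P)$ as in Skorokhod's theorem. Lemma \ref{kernel} and Fatou's lemma give
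\[
\J(P)=\iint J(X(a),X(b))\,d\mathbb P(a)\,d\mathbb P(b)\le\liminf_n\iint J(X_n(a),X_n(b))\,d\mathbb P(a)\,d\mathbb P(b),
\]
which is the claim.

The element of $\Qm$ carried by constant curves has energy $2C$. So the claim applies to a minimizing sequence in $\Qm$, and produces a minimizer with finite energy. The claim also gives \eqref{robust}, since $\J(Q)\le\J(P)$.
\end{proof}

From now on we fix a minimizer $Q$ and set
\[
f(\gamma)=\int_\Gamma J(\gamma,\omega)\,dQ(\omega),\qquad E=\int_\Gamma f\,dQ=\J(Q)<\infty.
\]
By \eqref{bounds}, $k$ is $Q$-integrable, $f\ge k\ge0$, and $f$ is finite exactly on $H^1$. Moreover,
\begin{equation}\label{fF}
f(\gamma)=F(\gamma,Q)-\Psi(\gamma(0))+C+\int_\Gamma k\,dQ.
\end{equation}
Thus $\gamma$ is optimal for $Q$ if and only if it minimizes $f$ among the curves starting at $\gamma(0)$. We come to the main step.

\begin{proposition}\label{ae}
$Q$-almost every curve is optimal for $Q$.
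\end{proposition}

\begin{proof}
For each $n\ge1$, partition $\Omega$ into at most countably many nonempty Borel cells of diameter at most $1/n$. Let $g_n(x)$ be the infimum of $f$ over all curves starting in the cell of $x$. It is finite, as constant curves show. For each cell pick one curve that starts in it and attains this infimum up to $1/n$, and let $S_n(x)$ be the curve picked for the cell of $x$. Being constant on cells, $g_n$ and $S_n$ are Borel. The Borel function $g=\sup_ng_n\ge0$ satisfies
\begin{equation}\label{below}
g(\omega(0))\le f(\omega)\qquad\text{for every }\omega\in\Gamma.
\end{equation}
In particular, $I:=\int g\,dm_0\le E$. We will show that $E\le I$.

Put $P_n=(S_n)_\#m_0$. Since $S_n(x)$ starts within $1/n$ of $x$, we have $e_{0\#}P_n\rightharpoonup m_0$. The choice of $S_n$, together with \eqref{bounds} and $k\le f$, gives
\[
\int f\,dP_n\le I+\frac1n,\qquad\J(P_n)\le2A\int k\,dP_n\le2A\Big(I+\frac1n\Big).
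\]
Fix $\ve\in(0,1)$. By the symmetry of $J$,
\[
\J\big((1-\ve)Q+\ve P_n\big)=(1-\ve)^2E+2\ve(1-\ve)\int f\,dP_n+\ve^2\J(P_n).
\]
The initial distributions of these mixtures converge to $m_0$, so \eqref{robust} yields
\[
E\le(1-\ve)^2E+2\ve(1-\ve)I+2A\ve^2I.
\]
Subtracting $(1-\ve)^2E$, dividing by $2\ve$ and letting $\ve\to0$, we obtain $E\le I$.

The nonnegative function $f-g\circ e_0$ therefore has integral $E-I=0$ with respect to $Q$. Hence $f(\gamma)=g(\gamma(0))$ for $Q$-almost every $\gamma$, and such curves are optimal by \eqref{below}.
\end{proof}

We can now prove the existence theorem \cite[Theorem 3.1]{SS}.

\begin{theorem}\label{main}
Under the standing assumptions, $\J$ has a minimizer $Q$ in $\Qm$, and $Q$-almost every curve is optimal for $Q$. If {\rm(H$\Omega$)} holds, every curve in $\spt(Q)$ is optimal for $Q$. If {\rm(H$m_0$)} holds, $\int F(\gamma,Q)\,dQ(\gamma)<\infty$. In particular, under both conditions the game has an equilibrium.
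\end{theorem}

\begin{proof}
The first assertion is Lemma \ref{compact} and Proposition \ref{ae}. The third follows from \eqref{fF}, which gives $F(\gamma,Q)\le f(\gamma)+\Psi^+(\gamma(0))$.

For the second, note that $f$ is lower semicontinuous on $\Gamma$, by Lemma \ref{kernel} and Fatou's lemma. It is also strongly continuous on $H^1$, by Lemma \ref{kernel}, \eqref{bounds} and dominated convergence. Let $\gamma\in\spt(Q)$, and let $\omega\in H^1$ start at $\gamma(0)$. Every ball around $\gamma$ has positive measure, so there are optimal curves $\gamma_n\to\gamma$. By (H$\Omega$), for large $n$ we can travel in $\Omega$ from $\gamma_n(0)$ to $\gamma(0)$ at unit speed in a time $\ell_n\to0$. Let $\omega_n$ do so on $[0,\ell_n]$, and set $\omega_n(t)=\omega(t-\ell_n)$ on $[\ell_n,T]$. Since $\int_0^{\ell_n}|\omega_n'|^2dt=\ell_n$ and translations are continuous in $L^2$, we have $\omega_n\to\omega$ strongly. As $\omega_n(0)=\gamma_n(0)$,
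\[
f(\gamma)\le\liminf_nf(\gamma_n)\le\lim_nf(\omega_n)=f(\omega).
\]
Curves outside $H^1$ have infinite cost, so $\gamma$ is optimal.
\end{proof}

\section{Analysis of the assumptions}

Theorem \ref{main} covers every case reached by the argument of \cite{SS}. The following remarks are not needed for the proof. They show that an equilibrium can fail to exist if either of the two additional conditions is omitted.

\begin{remark}
Condition {\rm(H$m_0$)} is necessary. By \eqref{k}, $F(\gamma,Q)\ge\Psi(\gamma(0))-C$ for all $\gamma$ and $Q$. So if $\int\Psi^+dm_0=\infty$, the positive part of $F(\cdot,Q)$ is not $Q$-integrable for any $Q\in\Qm$. This happens for $\Omega=\R$, $\Psi(x)=|x|$ and any $m_0$ without a first moment.
\end{remark}

\begin{remark}
Compactness of $\Omega$ cannot replace {\rm(H$\Omega$)}. Take
\[
\Omega=[0,1]\cup\{-1/n:n\ge1\},\qquad m_0(\{-1/n\})=2^{-n},\qquad\Psi(x)=-x,\qquad\eta\equiv1.
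\]
A curve starting at $-1/n$ cannot move, so $\Qm$ has a single element $Q$. Its support contains the constant curve at $0$, whose cost is $0$. For small $s>0$, the curve $t\mapsto st$ costs $\frac12(\delta+\lambda)s^2T-sT<0$. Thus there is no equilibrium. For an arbitrary compact set, optimality can only be asserted for almost every curve, as in the first part of Theorem \ref{main}.
\end{remark}

\end{document}
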